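\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{maintechnical}{Main Technical Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{sublemma}{Sublemma}[lemma]
\newtheorem{corollary}{Corollary}[lemma]
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Slowly recurrent Collet-Eckmann maps]{A short proof of the
topological invariance of slowly recurrent Collet-Eckmann maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luzzatto and Wang proved that, for multimodal maps with negative
Schwarzian derivative, the Collet-Eckmann condition combined with slow
recurrence is preserved by topological conjugacy. We give a short,
self-contained proof based on the concavity behind the real Koebe
principle. It needs no theorem on wandering intervals, on shrinking of
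preimages, or on the regularity of the conjugacy.
\end{abstract}
\maketitle

\section{Statement of results}

The derivative along a critical orbit and the distance from that orbit
to the critical set are \emph{metric} quantities. Luzzatto and Wang
\cite{LW} discovered that a natural pair of conditions on them depends
only on the \emph{topological} class of the map. The purpose of this
paper is to give an elementary proof of their theorem. We work in their
class $\mathcal S$ of $C^3$ multimodal maps $f:I\to I$ with negative
Schwarzian derivative and non-flat critical points of arbitrary orders,
whose definition is recalled in section~\ref{defs}.

\subsection{Growth and recurrence}
Let $\mathcal C$ be the critical set of $f$, and write $x_n=f^n(x)$ and
$d(x)=\dist(x,\mathcal C)$. A point $x$ is \emph{precritical} if
$x_n\in\mathcal C$ for some $n\ge0$. A \emph{critical orbit} is the
forward orbit of a critical value.

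A point $x$ which is not precritical satisfies the
\emph{Collet-Eckmann} condition CE if
\[
\liminf_{n\to\infty}\frac1n\log|Df^n(x)|>0,
\]
and the \emph{slow recurrence} condition SR if
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\frac{R_\delta(n)}{n}=0,
\qquad\text{where}\quad
R_\delta(n)=\sum_{\substack{0\le j<n\\ d(x_j)\le\delta}}
\log\frac1{d(x_j)} .
\]
For such a point, each condition holds at $x$ if and only if it holds
at $f(x)$. The map $f$ satisfies CE, or SR, if all its critical values
do.

\subsection{Topological invariance}
For unimodal maps, Sands \cite{San} gave a condition on the kneading
sequence which implies CE, and Nowicki and Przytycki \cite{NP} proved
that CE is a topological invariant. With several critical points this
fails, as Przytycki, Rivera-Letelier and Smirnov showed \cite{PRS}.
Slow recurrence restores the invariance.

\begin{maintheorem}[Luzzatto and Wang]
Let $f,g\in\mathcal S$ be topologically conjugate, and assume that no
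critical orbit of $g$ lands on a neutral cycle contained in the
boundary of its interval. If $f$ satisfies CE and SR, then so does $g$.
\end{maintheorem}

The proviso about the boundary is not written in the statement in
\cite{LW}, but the construction in section 2 of that paper is made for
maps with no neutral or attracting cycles at all. Nothing is lost by
imposing it, since it is a consequence of CE for $g$. The example in
section~\ref{example} shows that it cannot be omitted.

\subsection{Earlier proofs}
The proof in \cite{LW} characterizes CE + SR by a symbolic condition,
Topological Slow Recurrence. It uses the absence of wandering
intervals, an exponential bound from \cite{NP} for the lengths of
intervals of monotonicity, and a combinatorial analysis which compares
separation times with distances.

Li \cite{Li} found a shorter deduction from the work of
Rivera-Letelier \cite{RL}. By that work, CE implies exponential
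shrinking of preimages, this shrinking is a topological invariant, and
it forces the conjugacy to be bi-H\"older. Li then transports SR by the
H\"older estimate and recovers CE by a further pull-back argument. His
method also treats other recurrence conditions, rational maps (see also
\cite{Byl}), and interval maps whose cycles are all repelling, with no
condition on the Schwarzian derivative. We do not address these
extensions, nor the symbolic characterization in \cite{LW}.

The proof below uses none of these results. It rests on one lemma of
calculus, which we prove, and on counting.

\subsection{The large scale condition}
Call a time $n$ \emph{$\delta$-good} for $x$ if the monotone branch of
$f^n$ at $x$ covers the $\delta$-neighbourhood of $x_n$. Our condition
LS, stated in section~\ref{LSdef}, asks that the density of
$\delta$-good times tend to $1$ as $\delta\to0$, and that precritical
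points separate the points of the orbit. It is preserved by a conjugacy
simply because a homeomorphism of a compact interval is uniformly
continuous. Apart from the easy case of finite critical orbits, the
Main Theorem therefore reduces to the following.

\begin{maintechnical}
Let $f\in\mathcal S$.
\begin{enumerate}
\item[(a)] If $f$ satisfies CE and SR, then every infinite critical
orbit contains a point which satisfies LS.
\item[(b)] Every point which satisfies LS satisfies CE and SR.
\end{enumerate}
\end{maintechnical}

Several ingredients are borrowed. The distortion estimates of
Lemma~\ref{koebe} are classical \cite{MS}, and the size of the image of
a monotone branch is a standard tool in unimodal dynamics, see for
example \cite{Bru}. Lemma~\ref{shadow} is a version of the ``shadow''
argument of Przytycki and Rohde \cite{PR} and of \cite{NP}. The plan of
passing through a topological condition, and of collecting a definite
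factor of expansion at a positive density of times, comes from
\cite{San} and \cite{LW}. The simplification lies in counting good
times, instead of estimating the depth of each return. The number of
bad times and the sum $R_\delta(n)$ bound each other directly
(Corollary~\ref{count} and Lemma~\ref{blocks}), and the two-point
argument of Lemma~\ref{separate} replaces the theory of wandering
intervals.

\subsection{Overview of the paper}
Section~\ref{branches} contains the distortion lemma and the definition
of LS. Part (a) of the Main Technical Theorem is proved in
section~\ref{toLS}, and part (b) in sections~\ref{toSR} and~\ref{toCE}.
In section~\ref{end} we deal with finite orbits and deduce the Main
Theorem.

\subsection{The class $\mathcal S$}\label{defs}
A $C^3$ map $f$ of a compact interval $I$ to itself belongs to
$\mathcal S$ if the following hold. Its critical set $\mathcal C$ is
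finite and non-empty, and consists of turning points in the interior of
$I$. Near each $c\in\mathcal C$ the derivative $|Df(y)|$ is comparable
to $|y-c|^{\ell_c-1}$ for some $\ell_c>1$. Away from $\mathcal C$,
\[
Sf=\frac{D^3f}{Df}-\frac32\left(\frac{D^2f}{Df}\right)^2<0 .
\]
We rescale so that $I=[0,1]$, and put $\ell=\max\ell_c$. There are then
constants $\kappa>0$ and $D>1$ with
\begin{equation}\label{nonflat}
\kappa\, d(y)^{\ell-1}\le|Df(y)|\le D\,d(y)\le D
\qquad\text{for all } y\in I .
\end{equation}
The upper bound holds because $Df$ is Lipschitz and vanishes on
$\mathcal C$. If $f$ is monotone between $y$ and a critical point $c$,
integrating the lower bound from $y$ towards $c$ gives
\begin{equation}\label{fold}
|f(y)-f(c)|\ge\kappa\int_0^{d(y)}(d(y)-t)^{\ell-1}\,dt
=\frac\kappa\ell\, d(y)^\ell .
\end{equation}

\section{Monotone branches}\label{branches}

\subsection{Distortion}
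We write $\partial T$ for the pair of endpoints of an interval $T$.

\begin{lemma}\label{koebe}
Let $F=f^k$, $k\ge0$, have no critical point in the interior of a
closed interval $T\subset I$.
\begin{enumerate}
\item[(i)] The minimum of $|DF|$ on $T$ is attained on $\partial T$.
\end{enumerate}
Suppose in addition that $y\in T$, $r>0$ and
$F(T)\supset[F(y)-r,F(y)+r]$. Then
\begin{enumerate}
\item[(ii)] $|DF(q)|\,|q-y|\le4r$ for all $q\in T$ with
$|F(q)-F(y)|\le r$;
\item[(iii)] $|DF(y)|\,\dist(y,\partial T)\ge r/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the inverse of $F|_T$, and let $\varphi=|DF\circ G|^{1/2}$, a
continuous non-negative function on $F(T)$. The chain rule for the
Schwarzian derivative gives $SF\le0$, hence $SG\ge0$, in the interiors
of $T$ and $F(T)$. There $\varphi=|DG|^{-1/2}$, so
$\varphi''=-\frac12\varphi\, SG\le0$. Thus $\varphi$ is concave, and
(i) follows.

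Let $q$ be as in (ii), and let $p$ lie in the closed interval between
$y$ and $q$. Then $F(p)$ is the midpoint of $F(q)$ and $2F(p)-F(q)$,
both of which belong to $[F(y)-r,F(y)+r]$. Concavity gives
$\varphi(F(p))\ge\frac12\varphi(F(q))$, that is,
\[
|DF(p)|\ge\tfrac14|DF(q)| .
\]
Integrating in $p$ proves (ii). Taking $p=y$ shows that
$|DF|\le4|DF(y)|$ on the preimage in $T$ of $[F(y)-r,F(y)+r]$. This
preimage therefore extends at least $r/(4|DF(y)|)$ on each side of $y$,
which proves (iii).
\end{proof}

\subsection{Good times}
Let $Z_n=\bigcup_{0\le j<n}f^{-j}(\mathcal C)$ be the finite set of
critical points of $f^n$. Fix a point $x$ which is not precritical. Let
$T_n$ be the closure of the component of $I\setminus Z_n$ containing
$x$, and put
\[
r_n=\dist\bigl(x_n,\partial f^n(T_n)\bigr).
\]
A time $n\ge1$ is \emph{$\delta$-good} if $r_n\ge\delta$, and
\emph{$\delta$-bad} otherwise. We set
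\[
B_\delta(n)=\#\{1\le k\le n: k\text{ is $\delta$-bad}\},\qquad
\beta(\delta)=\limsup_{n\to\infty}\frac{B_\delta(n)}n .
\]
For $0\le m\le n$ the interior of $f^m(T_n)$ is disjoint from
$Z_{n-m}$. So, whenever $r_n>0$, Lemma~\ref{koebe} applies to
\begin{equation}\label{data}
F=f^{n-m},\qquad T=f^m(T_n),\qquad y=x_m,\qquad r=r_n .
\end{equation}
If $n$ is $\delta$-good, part (iii) yields
\begin{align}
|Df^{n-m}(x_m)|&\ge\frac\delta4, \label{noloss}\\
|Df^{n-m}(x_m)|&\ge\frac{\delta}{4|x_m-z|}
\qquad\text{for every } z\in Z_{n-m}. \label{gain}
\end{align}
We also note that, for $0<\varepsilon\le1$ and all large $n$,
\begin{equation}\label{gaps}
\beta(\delta)<\varepsilon/2\quad\Longrightarrow\quad
[n,(1+\varepsilon)n]\text{ contains a $\delta$-good time.}
\end{equation}
Indeed, if it contains none, the bad times make up a proportion at
least $\varepsilon/(1+\varepsilon)\ge\varepsilon/2$ of the times up to
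$(1+\varepsilon)n$.

\subsection{The condition LS}\label{LSdef}

\begin{definition}
A point $x$ satisfies the \emph{large scale} condition LS if it is not
precritical, its orbit is infinite, and
\begin{enumerate}
\item[(LS1)] between any two distinct points of its orbit there is a
precritical point;
\item[(LS2)] $\beta(\delta)\to0$ as $\delta\to0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{invariant}
Let $h$ be a homeomorphism with $h\circ f=g\circ h$, where
$f,g\in\mathcal S$. If $x$ satisfies LS for $f$, then $h(x)$ satisfies
LS for $g$.
\end{lemma}

\begin{proof}
Since $h$ matches turning points, it carries $Z_n$, $T_n$ and
$f^n(T_n)$ to the corresponding sets for $g$ and $h(x)$. Only (LS2)
needs comment. Given $\delta>0$, there is $\delta'>0$ such that
$|a-b|\ge\delta$ implies $|h(a)-h(b)|\ge\delta'$. Every $\delta$-good
time for $x$ is then $\delta'$-good for $h(x)$. As $\beta$ is
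non-decreasing, (LS2) follows.
\end{proof}

\section{CE + SR implies LS}\label{toLS}

In this section $f$ satisfies CE. Choose $C,\lambda>0$ such that
$|Df^k(f(c))|\ge Ce^{\lambda k}$ for all $c\in\mathcal C$ and $k\ge0$.

\begin{lemma}\label{separate}
Between any two points $a<b$ of a critical orbit there is a precritical
point.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{koebe}(i) applies to every $f^n$ on $[a,b]$, and
\[
1\ge|f^n(b)-f^n(a)|\ge(b-a)\min\{|Df^n(a)|,|Df^n(b)|\}.
\]
By CE the right-hand side tends to infinity, a contradiction.
\end{proof}

Consider an infinite critical orbit, and fix a point $x$ on it which
lies strictly between two other points of that orbit. By
Lemma~\ref{separate}, $x$ satisfies (LS1) and has precritical points on
both sides. Hence there is $n_0$ such that $\partial T_n\subset Z_n$
for all $n\ge n_0$. The next lemma traces a small value of $r_n$ back
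to a close approach to $\mathcal C$.

\begin{lemma}\label{shadow}
There is $K>0$ such that for each $n\ge n_0$ there is $0\le j<n$ with
\[
d(x_j)^\ell\, e^{\lambda(n-j)}\le K r_n .
\]
\end{lemma}

\begin{proof}
The point $x$ is interior to $T_n$, so $r_n>0$. Let $z$ be an endpoint
of $T_n$ with $|z_n-x_n|=r_n$. Then $z_j=c\in\mathcal C$ for some
$j<n$, and $f$ is monotone between $x_j$ and $c$. Use \eqref{fold}, and
then Lemma~\ref{koebe}(ii) for the data \eqref{data} with $m=j+1$ and
$q=z_{j+1}=f(c)$:
\[
\frac\kappa\ell\, d(x_j)^\ell\le|x_{j+1}-f(c)|
\le\frac{4r_n}{|Df^{n-j-1}(f(c))|}
\le\frac{4r_n}{Ce^{\lambda(n-j-1)}} .\qedhere
\]
\end{proof}

\begin{corollary}\label{count}
Let $0<\delta\le1/K$ and $\eta=(K\delta)^{1/\ell}$. Then for all $n$,
\[
B_\delta(n)\le n_0+\frac\ell\lambda\,R_\eta(n).
\]
In particular, if $f$ also satisfies SR then $x$ satisfies LS.
\end{corollary}

\begin{proof}
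If $k\ge n_0$ is $\delta$-bad, the lemma provides $j\ge0$ with
\[
d(x_j)\le\eta\qquad\text{and}\qquad
1\le k-j\le\frac\ell\lambda\log\frac1{d(x_j)} .
\]
A given $j$ serves for at most $(\ell/\lambda)\log(1/d(x_j))$ values of
$k$, and summing over $j<n$ gives the inequality. Since $\eta\to0$ as
$\delta\to0$, SR now implies (LS2).
\end{proof}

This proves part (a) of the Main Technical Theorem.

\section{LS implies SR}\label{toSR}

In this section and the next, $f$ is any map in $\mathcal S$ and $x$ is
any point which is not precritical. We first reverse the inequality of
Corollary~\ref{count}.

\begin{lemma}\label{blocks}
Let $0<\delta<1$ and $\eta=(\delta/4D)^2$. If $n$ is $\delta$-good,
then
\[
R_\eta(n)\le2B_\delta(n)\log D .
\]
\end{lemma}

\begin{proof}
The $\delta$-good times cut $[0,n)$ into blocks $[m,m')$, where $m'$ is
good and the $b=m'-m-1$ times strictly between $m$ and $m'$ are bad.
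For one such block put $\sigma=\sum_{m\le j<m'}\log(1/d(x_j))$, a sum
of non-negative terms. By \eqref{noloss} and \eqref{nonflat},
\[
\delta/4\le|Df^{m'-m}(x_m)|\le D^{b+1}e^{-\sigma},
\qquad\text{so}\qquad
\sigma\le b\log D+\log(4D/\delta).
\]
The block contributes to $R_\eta(n)$ only if $d(x_j)\le\eta$ for some
$j$ in it. In that case $\log(4D/\delta)\le\sigma/2$, and so
$\sigma\le2b\log D$. Now sum over the blocks.
\end{proof}

\begin{corollary}
If $x$ satisfies LS, then it satisfies SR.
\end{corollary}

\begin{proof}
Let $\delta$ be so small that $\beta(\delta)<1/2$. For large $n$ there
is a $\delta$-good time in $[n,2n]$, by \eqref{gaps}, and hence
$R_\eta(n)\le2B_\delta(2n)\log D$. Thus
$\limsup_n R_\eta(n)/n\le4\beta(\delta)\log D$. Let $\delta\to0$.
\end{proof}

\section{LS implies CE}\label{toCE}

\begin{lemma}\label{growth}
If $x$ satisfies LS, then it satisfies CE.
\end{lemma}

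The expansion comes from the following consequence of (LS1).

\begin{sublemma}\label{double}
For every $\delta>0$ there is $N\ge1$ such that
$|Df^{n-m}(x_m)|\ge2$ whenever $n$ is $\delta$-good, $m\ge N$ and
$n-m\ge N$.
\end{sublemma}

\begin{proof}
Cut $I$ into finitely many intervals of length at most $\delta/8$. The
points $x_m$ are distinct, so by (LS1) each interval which the orbit
visits more than once contains a precritical point. Take $N$ so large
that each of these intervals meets $Z_N$, and that the other intervals
are not visited from time $N$ on. For $m\ge N$ and $n-m\ge N$ there is
then $z\in Z_N\subset Z_{n-m}$ with $|x_m-z|\le\delta/8$, and
\eqref{gain} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{growth}]
Fix $\delta$ with $\beta(\delta)<1/2$, and take $N$ from the sublemma.
For $i\ge1$ let $t_i$ be the $(iN)$-th $\delta$-good time. Then
$t_1\ge N$ and $t_{i+1}-t_i\ge N$, so
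\[
|Df^{t_i}(x)|\ge2^{i}A,\qquad\text{where } A=\tfrac12|Df^{t_1}(x)|>0 .
\]
For large $n$ at least half of the times up to $n$ are $\delta$-good,
so $t_i\le n$ for $i=\lfloor n/(2N)\rfloor$.

To pass from time $t_i$ to time $n$ we use a second scale. Given
$0<\varepsilon\le1$, choose $\delta'$ with
$\beta(\delta')<\varepsilon/2$. By \eqref{gaps}, for large $n$ there is
a $\delta'$-good time $n'\in[n,(1+\varepsilon)n]$. Then \eqref{nonflat}
and \eqref{noloss} give
\[
D^{\varepsilon n}|Df^n(x)|\ge|Df^{n'}(x)|
\ge\frac{\delta'}4\,|Df^{t_i}(x)|
\ge\frac{\delta'A}4\,2^{\lfloor n/(2N)\rfloor}.
\]
Hence
\[
\liminf_{n\to\infty}\frac1n\log|Df^n(x)|
\ge\frac{\log2}{2N}-\varepsilon\log D .
\]
Since $N$ does not depend on $\varepsilon$, this proves CE.
\end{proof}

The proof of the Main Technical Theorem is complete.

\section{Finite orbits and the Main Theorem}\label{end}

\subsection{Proof of the Main Theorem}
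Let $h\circ f=g\circ h$. Every critical value of $g$ has the form
$h(v)$, where $v$ is a critical value of $f$. Since $v$ is not
precritical, neither is $h(v)$.

Suppose that the orbit of $v$ is infinite. By part (a) of the Main
Technical Theorem it contains a point $x$ which satisfies LS. By
Lemma~\ref{invariant} and part (b), $h(x)$ satisfies CE and SR for $g$,
and therefore so does $h(v)$.

Suppose that the orbit of $v$ is finite. The orbit of $h(v)$ stays a
positive distance from the critical set, so it satisfies SR. Let $p$ be
a point of the cycle on which $v$ lands, chosen in the interior of $I$
if possible, and let $k$ be its period. Put $F=f^{2k}$ and $G=g^{2k}$.
To prove CE for $h(v)$ we must show that $DG(h(p))>1$.

By CE for $v$, we have $DF>1$ on an interval $U$ which is a
neighbourhood of $p$ in $I$. So each $y\in U\setminus\{p\}$ lies
strictly between $p$ and $F(y)$. The same is then true of $G$ on
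$h(U)$, relative to $h(p)$, and $G$ has no critical point in $h(U)$.
In particular $DG(h(p))\ge1$. If the cycle is contained in the
boundary, equality is excluded by hypothesis. Otherwise $p$ is
interior, and the mean value theorem gives a point of $h(U)$ on each
side of $h(p)$ at which $DG>1$. Lemma~\ref{koebe}(i) then shows that
$DG(h(p))>1$. \qed

\subsection{The boundary proviso is necessary}\label{example}
On $[0,1]$ consider
\[
f(x)=4x(1-x),\qquad g(x)=\frac{f(x)}{4-3f(x)} .
\]
Both maps are in $\mathcal S$, since $g$ is $f$ followed by a M\"obius
map. Both have two full branches and the critical orbit
$1\mapsto0\mapsto0$. As $Df(0)=4$ and $Dg(0)=1$, the map $f$ satisfies
CE and SR, while $g$ does not satisfy CE.

The maps are nevertheless conjugate. In the coordinate
$s=\sqrt{(1-x)/x}$ the map $g$ becomes $s\mapsto|s-1/s|$, with turning
point $s=1$ and slope of absolute value $1+s^{-2}$. No orbit stays in
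$(1,\infty)$ forever. An interval in $(0,\infty)$ whose images all
avoid $1$ would thus lie in $(0,1)$ infinitely often. Its length would
at least double at each such time and never decrease, which is
impossible. So the precritical points of $g$ are dense, as are those of
$f$, and matching itineraries defines a conjugacy.

\end{document}
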